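\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite concentration and the endpoint Trudinger--Moser inequality for point vortices with variable intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Trudinger--Moser functional of Onsager's mean field theory, in which the vortex intensities are distributed according to an arbitrary probability measure. Ricciardi and Suzuki (J. Eur. Math. Soc. 16: 1327--1348, 2014) found the threshold of the parameter for the functional to be bounded from below. We settle the remaining case, that of the threshold itself. The inequality can fail there, and it holds if and only if an explicit logarithmic integral of the measure is finite. More precisely, this integral gives the infimum of the functional up to an error which is uniform in the measure, on every closed surface and every smooth bounded planar domain. The failure is caused by concentration at infinitely many scales. The examples with atomic measures satisfy the energy recurrence formula which governs the infinite bubble towers of supercritical equations in discs. For them the best constant is the Shannon entropy of the measure up to a bounded error, and all solutions of the mean field equation in the disc develop an infinite tower of Liouville bubbles as the parameter approaches the threshold.
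\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the functional
\begin{equation}\label{J}
J_\la(v)=\frac12\int_\Omega|\nabla v|^2dx-\la\int_{[-1,1]}\log\left(\frac1{|\Omega|}\int_\Omega e^{\alpha v}dx\right)\cP(d\alpha),
\end{equation}
where $\Omega$ is a closed surface or a bounded planar domain, $\la>0$ is a parameter, and $\cP$ is a Borel probability measure on $[-1,1]$. In a planar domain, its critical points solve
\begin{equation}\label{mf}
\begin{cases}
\displaystyle-\Delta v=\la\int_{[-1,1]}\frac{\alpha e^{\alpha v}}{\int_\Omega e^{\alpha v}dx}\,\cP(d\alpha)&\text{in }\Omega,\\
v=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This is the mean field equation for point vortices whose intensities are distributed according to $\cP$. It goes back to Onsager \cite{On} (see \cite{ES}) and was derived in this form by Sawada--Suzuki \cite{SS}. Our question is for which pairs $(\la,\cP)$ the functional $J_\la$ is bounded from below.

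For $\cP=\delta_1$, this holds exactly when $\la\le8\pi$, by Moser \cite{M} and Fontana \cite{F}. For finitely supported $\cP$, it is a case of the inequalities for Liouville systems of Chipot--Shafrir--Wolansky \cite{CSW} and Shafrir--Wolansky \cite{SW}, and the latter work includes the endpoint. For general $\cP$, a first range of $\la$ was found by Ohtsuka--Ricciardi--Suzuki \cite{ORS}. Ricciardi--Suzuki \cite{RS} then proved on closed surfaces that $J_\la$ is bounded from below for $\la<\bl$ and unbounded from below for $\la>\bl$, where
\begin{equation}\label{bl}
\bl=\inf\left\{\frac{8\pi\cP(K)}{\left(\int_K\alpha\,\cP(d\alpha)\right)^2}\ :\ K\subset(0,1]\text{ or }K\subset[-1,0),\ \cP(K)>0\right\}.
\end{equation}
The case $\la=\bl$ was left open. It was taken up by Suzuki--Takahashi--Zhang \cite{STZ} and Suzuki--Toyota \cite{ST} for one-sided measures. Their results are conditional, and the hypotheses include a property of the blow-up of minimizers called residual vanishing. To our knowledge, neither a general answer nor a counterexample has been given.

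Our starting point is a phenomenon from another problem. Naimen \cite{N1,N2} studied radial blow-up solutions of $-\Delta u=\la f(u)$ in a disc when $f$ is supercritical, for instance $f(u)=e^{u^p}$ with $p>2$. He showed that they contain an infinite sequence of concentric Liouville bubbles, all singular except the first, whose energies are determined by recurrence formulas. Such formulas first appeared in McLeod--McLeod \cite{McMc}. What makes the tower possible is that the logarithmic derivative of $f$ takes different values on different bubbles. The right-hand side of \eqref{mf} has the same feature, since each intensity $\alpha$ can dominate at its own scale. Finite towers for equations with two intensities were constructed by Pistoia--Ricciardi \cite{PR}.

We design measures for which every level of an infinite tower is critical at the same value $\la=\bl$. The levels can then be pulled apart at no cost in energy to leading order, while each of them contributes some entropy. If the total entropy is infinite, the endpoint inequality fails. A continuous version of the tower works for every $\cP$, and we prove a matching bound in the opposite direction. Together they determine $\inf J_\la$ up to a bounded error for all $\la\le\bl$.

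\subsection{Setting}
Throughout, one of the following holds.
\begin{enumerate}
\item[(S)] $\Omega$ is a closed connected smooth Riemannian surface and $X=\{v\in H^1(\Omega):\int_\Omega v\,dx=0\}$.
\item[(D)] $\Omega\subset\mathbb{R}^2$ is a smooth bounded domain and $X=H^1_0(\Omega)$.
\end{enumerate}
We write $d\mu=dx/|\Omega|$ and $\|\nabla v\|^2=\int_\Omega|\nabla v|^2dx$. We assume $\cP\ne\delta_0$, so that $8\pi\le\bl<\infty$. The letter $C$ stands for positive constants which depend at most on $\Omega$, and in particular not on $\cP$ or $\la$.

Let $\alpha_\pm:(0,1)\to[0,1]$ be the nonincreasing rearrangement of the function $\alpha\mapsto\max\{\pm\alpha,0\}$ with respect to $\cP$. We define the \emph{deficits}
\begin{equation}\label{def}
D^\pm_\la(t)=t-\frac{\la}{8\pi}A_\pm(t)^2,\qquad A_\pm(t)=\int_0^t\alpha_\pm(\tau)d\tau,\qquad 0\le t\le1.
\end{equation}
By Lemma \ref{lem:thr} below, both are nonnegative if and only if $\la\le\bl$. For such $\la$ we put
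\[
S(\la)=\int_0^1\log\frac1{D_\la^+(t)}\,dt+\int_0^1\log\frac1{D_\la^-(t)}\,dt\in(0,\infty].
\]

\subsection{Energy recurrence formulas and limit profiles}\label{sub:rec}
Let $(m_k)_{k\ge1}$ be a finite or infinite sequence of positive numbers with sum one. Put $t_0=0$, $t_k=m_1+\dots+m_k$, and
\begin{equation}\label{tower}
\alpha_k=\frac{\sqrt{t_1}}{\sqrt{t_k}+\sqrt{t_{k-1}}},\qquad a_k=2\,\frac{\sqrt{t_k}-\sqrt{t_{k-1}}}{\sqrt{t_k}+\sqrt{t_{k-1}}}.
\end{equation}
Then $\alpha_1=1$, $a_1=2$, the sequence $(\alpha_k)$ is strictly decreasing, and
\begin{equation}\label{rec}
a_{k+1}=2-\frac{\alpha_{k+1}}{\alpha_k}(2+a_k).
\end{equation}
This is the energy recurrence formula of \cite[Section 1.3]{N2}. There, the place of $\alpha_k$ is taken by the normalized value of $f'/f$ on the $k$-th bubble. We call $\cP=\sum_km_k\delta_{\alpha_k}$ the \emph{tower measure} of $(m_k)$. The corresponding limit profiles are
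\[
z_k(r)=\log\frac{4}{r^{2-a_k}(1+r^{a_k})^2},\qquad -z_k''-\frac1rz_k'=\frac{a_k^2}2e^{z_k}\ \text{ in }(0,\infty).
\]
Up to a dilation, they are the profiles of \cite{N2}. Only $z_1$ is regular at the origin.

For any purely atomic measure $\cP$ whose atoms have masses $m_k$, we denote its Shannon entropy by $H(\cP)=\sum_km_k\log(1/m_k)$.

\subsection{Main results}
Our first theorem gives the infimum of \eqref{J} up to a uniform error.

\begin{theorem}\label{th:1}
Assume (S) or (D). For every $\cP$ and every $0<\la\le\bl$,
\begin{equation}\label{main}
-\frac\la2S(\la)-C\la\le\inf_XJ_\la\le-\frac\la2S(\la)+C\la.
\end{equation}
In particular, $J_{\bl}$ is bounded from below if and only if $S(\bl)<\infty$.
\end{theorem}

The criterion is independent of $\Omega$. The next theorem shows that both alternatives occur, among atomic measures as well as absolutely continuous ones.

\begin{theorem}\label{th:2}
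Assume (S) or (D).
\begin{enumerate}
\item[(i)] If $\cP$ is purely atomic, then $\inf_XJ_{\bl}\ge-\bl(H(\cP)+C)$.
\item[(ii)] If $\cP$ is a tower measure, then $\bl=8\pi/m_1$ and $\inf_XJ_{\bl}\le-\bl(H(\cP)-C)$. In particular, $J_{\bl}$ is unbounded from below if $H(\cP)=\infty$.
\item[(iii)] If $\cP$ has a density which is real analytic on each of the closed intervals $[-1,0]$ and $[0,1]$, then $J_{\bl}$ is bounded from below.
\item[(iv)] Let $0<\sigma<1$, and let $\cP$ have the density equal to $2\sigma/(9\alpha^3)$ on $[\sqrt\sigma/3,1/3]$, to $3\sigma/2$ on $(1/3,1]$, and to zero elsewhere. Then $\bl=18\pi/\sigma$ and $J_{\bl}$ is unbounded from below.
\end{enumerate}
\end{theorem}

For example, (ii) applies when $m_k$ is proportional to $1/(k\log^2(k+1))$, and (iii) applies to the uniform distribution on $[0,1]$, for which $\bl=27\pi$. By (i) and (ii), the supremum of $-\bl^{-1}\inf_XJ_{\bl}$ over the measures with $n$ atoms is $\log n+O(1)$. Thus the endpoint inequalities of \cite{SW} cannot be made uniform in the number of intensities.

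We can also measure the failure and give a substitute which holds for all $\cP$. Let $\theta\in[0,1]$ be the sum of the Lebesgue measures of the zero sets of $D^+_{\bl}$ and $D^-_{\bl}$.

\begin{theorem}\label{th:3}
Assume (S) or (D). For every $\cP$ we have
\begin{equation}\label{rate}
\lim_{\la\uparrow\bl}\frac{\inf_XJ_\la}{\log(\bl-\la)}=\frac{\bl\theta}2
\end{equation}
and
\begin{equation}\label{subst}
J_{\bl}(v)\ge-\frac{\bl}2\log\left(2+\frac{\|\nabla v\|^2}{\bl}\right)-C\bl\qquad\text{for all }v\in X.
\end{equation}
The factor $1/2$ in \eqref{subst} cannot be lowered, even if $C$ is allowed to depend on $\cP$.
\end{theorem}

Finally, the towers are actually formed by the solutions of \eqref{mf}. In contrast to \cite{N2}, the sum $\sum_ka_k$ is finite here.

\begin{theorem}\label{th:4}
Let $\Omega$ be the unit disc and $\cP$ the tower measure of an infinite sequence $(m_k)$. Then \eqref{mf} has a classical solution if and only if $\la<\bl$, and all solutions are radial. Let $v_n$ be any solutions with $\la=\la_n\uparrow\bl$. Then for each $k\in\mathbb{N}$ there are radii $r_{k,n}\to0$ such that $r_{k,n}/r_{k+1,n}\to0$,
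\[
\alpha_k\big(v_n(r_{k,n}r)-v_n(r_{k,n})\big)\to z_k(r)\quad\text{in }C^1_{\rm loc}((0,\infty))
\]
as $n\to\infty$, and
\[
\lim_{R\to\infty}\lim_{n\to\infty}\frac{\int_{\{r_{k,n}/R<|x|<Rr_{k,n}\}}e^{\alpha_kv_n}dx}{\int_\Omega e^{\alpha_kv_n}dx}=1.
\]
\end{theorem}

We do not determine the bounded error in \eqref{main}, nor do we discuss whether $\inf_XJ_{\bl}$ is attained for general $\Omega$.

\subsection{Strategy and organization}
Following Moser \cite{M}, we work with the variable $s=\log(1/r^2)$. We label the intensities by $t\in(0,1)$ in decreasing order. The test functions place the label $t$ at the depth $s$ determined by $dt/ds=-(D(t)+\e)$, where $D$ is the deficit. For a tower measure and $\e=0$, this equation produces the profile $z_k$ on the interval $(t_{k-1},t_k)$. In general it produces a continuous tower, in which the label $t$ is spread over a range of $s$ of length at least about $(D(t)+\e)^{-1/2}$. This is the origin of the factor $1/2$ in \eqref{main}.

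For the opposite bound, we pass to the entropy form of the functional, as in \cite{CL,SW,RS}. We then replace the depth by the mass lying below it, so that a configuration becomes a doubly stochastic kernel. The new step is a pair of estimates in terms of the mass which crosses a given level of the tower. The first bounds the energy deficit from below by the square of the crossing mass. The second bounds the entropy of the kernel by the integral of the logarithm of the crossing mass.

Section \ref{sec:pre} collects the preliminary facts. The test functions are constructed in Section \ref{sec:test}, and the entropy estimates are proved in Section \ref{sec:ent}. Section \ref{sec:prf} contains the proofs of Theorems \ref{th:1}--\ref{th:3}, and Section \ref{sec:disc} that of Theorem \ref{th:4}. None of the results on \eqref{J} for general $\cP$ quoted above is used in the proofs.

\section{Preliminaries}\label{sec:pre}
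\subsection{Properties of the deficits}
Put $m_+=\cP((0,1])$ and $m_-=\cP([-1,0))$.

\begin{lemma}\label{lem:thr}
The functions $D_\la^\pm$ are both nonnegative on $[0,1]$ if and only if $\la\le\bl$. In this case $D^\pm_\la(t)\ge t-m_\pm$ on $[m_\pm,1]$.
\end{lemma}
\begin{proof}
It suffices to treat the sign $+$. For $K\subset(0,1]$ we have $\int_K\alpha\,\cP(d\alpha)\le A_+(\cP(K))$, with equality if $K=(a,1]$ or $K=[a,1]$. Hence $D^+_\la\ge0$ implies
\[
\la\left(\int_K\alpha\,\cP(d\alpha)\right)^2\le8\pi\cP(K)\quad\text{for all }K\subset(0,1].
\]
Conversely, these inequalities give $D^+_\la\ge0$ at $t=m_+$ and at the points $\cP((a,1])$ and $\cP([a,1])$ for $0<a\le1$. Between the last two points, $A_+$ is affine and so $D^+_\la$ is concave. These closed intervals cover $(0,m_+)$. On $[m_+,1]$ the function $A_+$ is constant, which gives the remaining assertions.
\end{proof}

We now remove $\la$ from the notation. Set
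\[
\beta_\pm=\sqrt{\frac\la{4\pi}}\,\alpha_\pm,\qquad w=\sqrt{\frac{4\pi}\la}\,v.
\]
Then $J_\la(v)=-\la I(w)$, where
\begin{equation}\label{I}
I(w)=\sum_\pm\int_0^1\log\left(\int_\Omega e^{\pm\beta_\pm(t)w}d\mu\right)dt-\frac1{8\pi}\|\nabla w\|^2.
\end{equation}
We call a bounded nonincreasing function $\beta:(0,1)\to[0,\infty)$ \emph{admissible} if
\[
D(t):=t-\frac12B(t)^2\ge0\ \text{ on }[0,1],\qquad\text{where }B(t):=\int_0^t\beta(\tau)d\tau.
\]
For $\la\le\bl$, the functions $\beta_\pm$ are admissible and their deficits $D$ are $D^\pm_\la$. We write $d(t)=\frac12\min\{t,1-t\}$.

\begin{lemma}\label{lem:adm}
Let $\beta$ be admissible. Then the following hold.
\begin{enumerate}
\item[(i)] $B(t)\le\sqrt{2t}$ and $\beta(t)^2\le2/t$.
\item[(ii)] For all $t\in(0,1)$ and $x\in[0,1]$,
\[
D(x)\ge D(t)+(1-\beta(t)B(t))(x-t)-\frac{(x-t)^2}t.
\]
\item[(iii)] There is a measurable function $\kappa:(0,1)\to[0,\infty]$ such that $\int_0^1\sqrt\kappa\,dt\le C$ and $|\beta(x)-\beta(t)|\le\kappa(t)|x-t|$ whenever $0<|x-t|\le d(t)$.
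\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from $D\ge0$ and $t\beta(t)\le B(t)$. By the monotonicity of $\beta$, we have $0\le B(x)\le B(t)+\beta(t)(x-t)$. Squaring this and using (i), we obtain (ii).

For (iii), let $j\ge0$ and $T_j=(2^{-j-1},2^{-j}]\cap(0,1)$. Let $\nu_j$ be the restriction of the measure $-d\beta$ to $(2^{-j-2},1)$. By (i), its mass is at most $2^{(j+3)/2}$. For $t\in T_j$, define
\[
\kappa(t)=\sup_{h>0}\frac{\nu_j([t-h,t+h])}h.
\]
The required pointwise bound holds because $[t-d(t),t+d(t)]\subset(2^{-j-2},1)$. The weak type estimate for the Hardy--Littlewood maximal function gives
\[
|\{t\in T_j:\kappa(t)>L^2\}|\le\min\{2^{-j},C2^{j/2}L^{-2}\}.
\]
Integrating over $L>0$, we get $\int_{T_j}\sqrt\kappa\,dt\le C2^{-j/4}$. Summation over $j$ completes the proof.
\end{proof}

\subsection{Green function estimates}
Let $G$ be the Green function of $-\Delta$, with zero mean in case (S) and zero boundary values in case (D). We use the classical bounds
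\begin{equation}\label{G}
-C\le G(x,y)\le\frac1{2\pi}\log\frac1{\operatorname{dist}(x,y)}+C.
\end{equation}
For bounded functions $\omega_1,\omega_2$, put $\mathcal{G}(\omega_1,\omega_2)=\iint G(x,y)\omega_1(x)\omega_2(y)\,d\mu(x)d\mu(y)$. If $\omega$ is bounded, then $u=\int G(\cdot,y)\omega(y)d\mu(y)$ belongs to $X$ and satisfies $\int\nabla u\cdot\nabla w\,dx=\int w\omega\,d\mu$ for all $w\in X$. In particular $\|\nabla u\|^2=\mathcal{G}(\omega,\omega)$, and Young's inequality gives
\begin{equation}\label{young}
\int_\Omega w\omega\,d\mu-\frac1{8\pi}\|\nabla w\|^2\le2\pi\mathcal{G}(\omega,\omega)\qquad\text{for all }w\in X.
\end{equation}
Below, $\omega^*:(0,1)\to\mathbb{R}$ is the nonincreasing rearrangement of $\omega$ with respect to $\mu$.

\begin{lemma}\label{lem:G}
Let $\omega\ge0$ be bounded, and put $\psi(s)=\int_0^{e^{-s}}\omega^*(a)da$. Then
\[
2\pi\mathcal{G}(\omega,\omega)\le\frac12\int_0^\infty\psi(s)^2ds+C\left(\int_\Omega\omega\,d\mu\right)^2.
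\]
\end{lemma}
\begin{proof}
By \eqref{G}, we have $\mu(\{G(x,\cdot)>L\})\le Ce^{-4\pi L}$ for $L\ge0$. Let $E,F\subset\Omega$ have measures $0<a\le b$, and put $L_0=(4\pi)^{-1}\log(1/b)$. Then
\[
\int_FG(x,y)d\mu(y)\le bL_0+\int_{L_0}^\infty Ce^{-4\pi L}dL\le b(L_0+C).
\]
Integrating over $x\in E$, we obtain
\[
4\pi\mathcal{G}(1_E,1_F)\le ab\log\frac1b+Cab\le\int_0^\infty\min\{a,e^{-s}\}\min\{b,e^{-s}\}ds+Cab.
\]
The last expression is symmetric in $a$ and $b$. We apply this to $E=\{\omega>l\}$ and $F=\{\omega>l'\}$ and integrate over $l,l'>0$. Since $\psi(s)=\int_0^\infty\min\{\mu(\{\omega>l\}),e^{-s}\}dl$, the lemma follows.
\end{proof}

\subsection{Notes on the recurrence formula}
\begin{lemma}\label{lem:tower}
Let $\cP$ be a tower measure. Then $\bl=8\pi/m_1$. The numbers $\beta_k=\sqrt{\bl/4\pi}\,\alpha_k$ satisfy
\begin{equation}\label{towerid}
\beta_k^2\ge\frac12,\qquad m_k\beta_k^2=a_k,\qquad\beta_k\sum_{j<k}m_j\beta_j=1-\frac{a_k}2,
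\end{equation}
and
\begin{equation}\label{towerD}
D^+_{\bl}(t)=\frac{\beta_k^2}2(t-t_{k-1})(t_k-t)\quad\text{on }[t_{k-1},t_k].
\end{equation}
\end{lemma}
\begin{proof}
Take $\la=8\pi/m_1$. On $(t_{k-1},t_k)$, the function $\beta_+$ equals $\sqrt2/(\sqrt{t_k}+\sqrt{t_{k-1}})$. Its integral over this interval is $\sqrt{2t_k}-\sqrt{2t_{k-1}}$. Hence $B(t_k)=\sqrt{2t_k}$ and $D^+_\la(t_k)=0$ for all $k$. On $(t_{k-1},t_k)$ we have $(D^+_\la)''=-\beta_+^2$, so $D^+_\la$ has the form \eqref{towerD}. It is nonnegative and vanishes at $t_1>0$, and $D^-_\la(t)=t$. By Lemma \ref{lem:thr}, $\la=\bl$. Now \eqref{towerid} follows from \eqref{tower}.
\end{proof}

\section{Construction of continuous towers}\label{sec:test}
Let $\beta$ be admissible, let $0<\e\le1$, and put $D_\e=D+\e$. The function
\[
s(t)=\int_t^1\frac{dx}{D_\e(x)}
\]
is a decreasing diffeomorphism of $[0,1]$ onto $[0,s(0)]$. We define $W:[0,\infty)\to[0,\infty)$ by
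\[
W(s(t))=\int_t^1\frac{B(x)}{D_\e(x)}dx\quad(0\le t\le1),\qquad W(s)=W(s(0))\quad(s\ge s(0)).
\]
Then $W(0)=0$ and $W'(s(t))=B(t)$. In particular $0\le W(s)\le\sqrt2\,s$. We also write
\[
\Phi(t)=\beta(t)W(s(t))-s(t).
\]
We first show that the energy cost of the tower is bounded.

\begin{lemma}\label{lem:cost}
We have $\displaystyle\int_0^1\Phi(t)dt-\frac12\int_0^\infty W'(s)^2ds\ge-1$.
\end{lemma}
\begin{proof}
Fubini's theorem and the substitution $s=s(x)$ give
\[
\int_0^1\Phi\,dt=\int_0^1\frac{B(x)^2-x}{D_\e(x)}dx,\qquad\int_0^\infty W'^2ds=\int_0^1\frac{B(x)^2}{D_\e(x)}dx.
\]
So the left-hand side equals $-\int_0^1(D/D_\e)dx\ge-1$.
\end{proof}

Next we estimate the width of the region occupied by the label $t$.

\begin{lemma}\label{lem:width}
Let $\kappa$ be as in Lemma \ref{lem:adm}. For every $t\in(0,1)$ with $\kappa(t)<\infty$,
\[
\int_0^\infty e^{\beta(t)W(s)-s}ds\ge\frac{d(t)\,e^{\Phi(t)-1}}{\sqrt{2(1+\kappa(t))D_\e(t)}}.
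\]
\end{lemma}
\begin{proof}
Since $D_\e'=1-\beta B$ almost everywhere, we have for $\tau\in[0,1]$
\[
\beta(t)W(s(\tau))-s(\tau)-\Phi(t)=\int_t^\tau\frac{1-\beta(t)B(x)}{D_\e(x)}dx=\log\frac{D_\e(\tau)}{D_\e(t)}-E(\tau),
\]
where
\[
E(\tau)=\int_t^\tau\frac{(\beta(t)-\beta(x))B(x)}{D_\e(x)}dx.
\]
The substitution $s=s(\tau)$ therefore yields
\begin{equation}\label{w1}
\int_0^\infty e^{\beta(t)W(s)-s}ds\ge\frac{e^{\Phi(t)}}{D_\e(t)}\int_0^1e^{-E(\tau)}d\tau.
\end{equation}
Put
\[
h=d(t)\sqrt{\frac{D_\e(t)}{2(1+\kappa(t))}}.
\]
As $D_\e\le2$, we have $h\le d(t)$. Let $T=[t,t+h]$ if $\beta(t)B(t)\le1$, and $T=[t-h,t]$ otherwise. By (ii) of Lemma \ref{lem:adm},
\[
D_\e(x)\ge D_\e(t)-\frac{h^2}t\ge\frac12D_\e(t)\qquad\text{for all }x\in T.
\]
Hence (i) and (iii) of the same lemma give, for $\tau\in T$,
\[
E(\tau)\le\frac{2\sqrt2\,\kappa(t)}{D_\e(t)}\cdot\frac{h^2}2\le1.
\]
Thus the last integral in \eqref{w1} is at least $h/e$, which proves the lemma.
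\end{proof}

We now transplant these functions to $\Omega$.

\begin{lemma}\label{lem:low}
If $\la\le\bl$, then $\sup_XI\ge\frac12S(\la)-C$.
\end{lemma}
\begin{proof}
Let $W_\pm$ be the functions constructed above from $\beta_\pm$. We take the logarithm in Lemma \ref{lem:width} and integrate in $t$. Using $\log(1+\kappa)\le\sqrt\kappa$, the integrability of $\log d$, and Lemma \ref{lem:cost}, we get
\begin{equation}\label{low1}
\begin{split}
\int_0^1\log\left(\int_0^\infty e^{\beta_\pm(t)W_\pm-s}ds\right)dt&-\frac12\int_0^\infty W_\pm'^2ds\\
&\ge\frac12\int_0^1\log\frac1{D^\pm_\la+\e}\,dt-C.
\end{split}
\end{equation}
Fix two disjoint closed discs $U_\pm\subset\Omega$ with isothermal coordinates $z$, $|z|\le1$. On them, $\mu$ is comparable to the Lebesgue measure in $z$. Put $u_\pm=W_\pm(\log|z|^{-2})$ on $U_\pm$ and $u_\pm=0$ elsewhere. These functions are Lipschitz, and
\[
\|\nabla u_\pm\|^2=4\pi\int_0^\infty W_\pm'^2ds,\qquad0\le\int_\Omega u_\pm d\mu\le C,
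\]
where we used conformal invariance and $W_\pm(s)\le\sqrt2s$. Let $w=u_+-u_--c$, with $c=\int(u_+-u_-)d\mu$ in case (S) and $c=0$ in case (D). Then $w\in X$ and $|c|\le C$. Integration over $U_\pm$ alone gives
\[
\int_\Omega e^{\pm\beta_\pm(t)w}d\mu\ge\frac1Ce^{-C\beta_\pm(t)}\int_0^\infty e^{\beta_\pm(t)W_\pm-s}ds.
\]
Since $\int_0^1\beta_\pm dt\le\sqrt2$, it follows from \eqref{I} and \eqref{low1} that
\[
I(w)\ge\frac12\sum_\pm\int_0^1\log\frac1{D^\pm_\la+\e}\,dt-C.
\]
We let $\e\downarrow0$ and conclude by monotone convergence.
\end{proof}

\section{Entropy estimates}\label{sec:ent}
\subsection{Crossing mass}
In this subsection, $\beta$ is admissible and $K$ is a measurable function on $(0,1)^2$ which lies between two positive constants and satisfies
\begin{equation}\label{ds}
\int_0^1K(t,\tau)d\tau=1\ \text{ for all }t,\qquad\int_0^1K(t,\tau)dt=1\ \text{ for all }\tau.
\end{equation}
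For $\xi\in(0,1)$, we define the \emph{crossing mass}
\[
\chi(\xi)=\iint_{\{\tau<\xi<t\}}K\,dtd\tau=\iint_{\{t<\xi<\tau\}}K\,dtd\tau.
\]
The two integrals agree because, by \eqref{ds}, each equals $\xi-\iint_{(0,\xi)^2}K$. The function $\chi$ is continuous, and $(\inf K)\,\xi(1-\xi)\le\chi(\xi)\le\min\{\xi,1-\xi\}$. In particular, $\log\chi$ is integrable. We also put
\[
Y(\xi)=\int_0^1\beta(t)\int_0^\xi K(t,\tau)d\tau\,dt,\qquad Q(\xi)=\xi-\frac12Y(\xi)^2.
\]
The first estimate says that crossing costs energy.

\begin{lemma}\label{lem:cross}
For all $\xi\in(0,1)$, we have $Q(\xi)\ge D(\xi)$ and $Q(\xi)\ge\chi(\xi)^2/(4\xi)$.
\end{lemma}
\begin{proof}
Fix $\xi$ and write $\chi=\chi(\xi)$. The function $\vartheta(t)=\int_0^\xi K(t,\tau)d\tau$ satisfies
\[
0\le\vartheta\le1,\qquad\int_0^\xi\vartheta\,dt=\xi-\chi,\qquad\int_\xi^1\vartheta\,dt=\chi.
\]
Since $\beta$ is nonincreasing, the integral of $\beta\vartheta$ over an interval is largest when the mass of $\vartheta$ is moved as far to the left as possible. Applying this to $(0,1)$, and then to $(0,\xi)$ and $(\xi,1)$ separately, we obtain
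\[
Y(\xi)\le B(\xi),\qquad Y(\xi)\le B(\xi-\chi)+B(\xi+\chi)-B(\xi).
\]
The first inequality gives $Q\ge D$. Adding the two and using (i) of Lemma \ref{lem:adm}, we get
\[
2Y(\xi)\le\sqrt{2(\xi-\chi)}+\sqrt{2(\xi+\chi)}.
\]
Therefore $Y(\xi)^2\le\xi+\sqrt{\xi^2-\chi^2}\le2\xi-\chi^2/(2\xi)$, which is the second assertion.
\end{proof}

The second estimate says that entropy requires crossing.

\begin{lemma}\label{lem:ent}
We have
\[
-\iint K\log K\,dtd\tau\le\int_0^1\log\chi(\xi)d\xi+2+\log2.
\]
\end{lemma}
\begin{proof}
Put $\Theta(t)=\int_{1/2}^td\xi/\chi(\xi)$. By Fubini's theorem and the definition of $\chi$,
\begin{equation}\label{e1}
\iint K(t,\tau)|\Theta(t)-\Theta(\tau)|\,dtd\tau=\int_0^1\frac{2\chi(\xi)}{\chi(\xi)}d\xi=2.
\end{equation}
Consider the kernel
\[
q(t,\tau)=\frac{e^{-|\Theta(t)-\Theta(\tau)|}}{2\chi(t)}.
\]
Taking $\Theta(t)$ as the variable of integration, we see that $\int_0^1q(t,\tau)dt\le1$ for every $\tau$. Hence
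\[
\iint K\log\frac qK\,dtd\tau\le\iint(q-K)\,dtd\tau\le0.
\]
On the other hand, \eqref{ds} and \eqref{e1} give $-\iint K\log q=\int_0^1\log\chi+2+\log2$. This proves the lemma.
\end{proof}

\subsection{Upper bound for the functional}
We first combine the two estimates on the half line.

\begin{lemma}\label{lem:1d}
Let $\beta$ be admissible. Let $\varrho$ be a measurable function on $(0,1)\times(0,\infty)$ such that $e^s\varrho(t,s)$ lies between two positive constants and $\int_0^\infty\varrho(t,s)ds=1$ for all $t$. Put
\[
N(s)=\int_0^1\int_s^\infty\varrho(t,s')ds'dt,\qquad\psi(s)=\int_0^1\beta(t)\int_s^\infty\varrho(t,s')ds'dt.
\]
Then
\[
-\iint\varrho\log\varrho\,dtds-\int_0^\infty\left(N-\frac12\psi^2\right)ds\le\frac12\int_0^1\log\frac1{D(t)}dt+2.
\]
\end{lemma}
\begin{proof}
Put $\phi(s)=\int_0^1\varrho(t,s)dt$, so that $N'=-\phi$ almost everywhere. The map $s\mapsto\tau=N(s)$ is a decreasing, locally bi-Lipschitz bijection of $(0,\infty)$ onto $(0,1)$. We regard $\phi$ as a function of $\tau$, and note that it is comparable to $\tau$. Define
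\[
K(t,N(s))=\frac{\varrho(t,s)}{\phi(s)}.
\]
Then $K$ lies between two positive constants and satisfies \eqref{ds}. Moreover $\psi(s)=Y(N(s))$. By Lemma \ref{lem:cross}, $Q$ is positive and $\log Q$ is integrable. After the change of variable, the left-hand side of the assertion becomes
\[
-\iint K\log K\,dtd\tau+\int_0^1\left(\log\frac1\phi-\frac Q\phi\right)d\tau.
\]
Since $\log x-x\le-1$, the second term is at most $\int_0^1\log(1/Q)d\tau-1$. By Lemmas \ref{lem:ent} and \ref{lem:cross}, the first term is at most
\[
\int_0^1\log\left(2\sqrt{\tau Q(\tau)}\right)d\tau+2+\log2=\frac12\int_0^1\log Q\,d\tau+\frac32+2\log2.
\]
The sum is at most $\frac12\int_0^1\log(1/Q)d\tau+\frac12+2\log2$. Since $Q\ge D$ and $\frac12+2\log2<2$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:up}
If $\la\le\bl$, then $\sup_XI\le\frac12S(\la)+C$.
\end{lemma}
\begin{proof}
By Trudinger's exponential integrability theorem, $I$ is continuous on $X$. So it is enough to consider bounded $w\in X$. Put $w_\pm=\pm w$ and
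\[
Z_\pm(t)=\int_\Omega e^{\beta_\pm(t)w_\pm}d\mu,\qquad\rho_\pm(t,x)=\frac{e^{\beta_\pm(t)w_\pm(x)}}{Z_\pm(t)},
\]
\[
\omega_\pm(x)=\int_0^1\beta_\pm(t)\rho_\pm(t,x)dt,\qquad\varrho_\pm(t,s)=\frac{\exp\big(\beta_\pm(t)w_\pm^*(e^{-s})-s\big)}{Z_\pm(t)}.
\]
The functions $\varrho_\pm$ satisfy the hypotheses of Lemma \ref{lem:1d}. Let $N_\pm$ and $\psi_\pm$ be defined as there. By equimeasurability,
\[
\int_\Omega\rho_\pm\log\rho_\pm\,d\mu=\int_0^\infty\varrho_\pm(\log\varrho_\pm+s)ds.
\]
We multiply the identity $\log Z_\pm=\beta_\pm w_\pm-\log\rho_\pm$ by $\rho_\pm$ and integrate in $x$ and $t$. This gives
\begin{equation}\label{u1}
\int_0^1\log Z_\pm\,dt=\int_\Omega w_\pm\omega_\pm\,d\mu-\iint\varrho_\pm\log\varrho_\pm\,dtds-\int_0^\infty N_\pm\,ds.
\end{equation}
Now $\omega_\pm$ is a continuous nondecreasing function of $w_\pm$, so $\omega_\pm^*$ is the same function of $w_\pm^*$. Therefore $\psi_\pm(s)=\int_0^{e^{-s}}\omega_\pm^*(a)da$. Also $\int_\Omega\omega_\pm d\mu=\int_0^1\beta_\pm dt\le\sqrt2$. The lower bound in \eqref{G} then gives $\mathcal{G}(\omega_+,\omega_-)\ge-C$. By \eqref{young} with $\omega=\omega_+-\omega_-$ and Lemma \ref{lem:G},
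\begin{equation}\label{u2}
\begin{split}
\sum_\pm\int_\Omega w_\pm\omega_\pm\,d\mu-\frac1{8\pi}\|\nabla w\|^2&\le2\pi\sum_\pm\mathcal{G}(\omega_\pm,\omega_\pm)+C\\
&\le\frac12\sum_\pm\int_0^\infty\psi_\pm^2ds+C.
\end{split}
\end{equation}
Inserting \eqref{u1} and \eqref{u2} into \eqref{I} and applying Lemma \ref{lem:1d} for each sign, we obtain $I(w)\le\frac12S(\la)+C$.
\end{proof}

\section{Endpoint inequalities}\label{sec:prf}
\begin{proof}[Proof of Theorem \ref{th:1}]
Since $\inf_XJ_\la=-\la\sup_XI$, the theorem follows from Lemmas \ref{lem:low} and \ref{lem:up}.
\end{proof}

In the next two proofs, we use the following consequence of Lemma \ref{lem:thr}:
\begin{equation}\label{tail}
\int_{m_\pm}^1\log\frac1{D^\pm_\la}\,dt\le1\qquad\text{for }\la\le\bl.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:2}]
We take $\la=\bl$ and estimate $S(\bl)$.

(i) Up to a null set, $(0,m_\pm)$ is the disjoint union of intervals $(t',t'')$ on which $\beta_\pm$ is a constant $b$. They correspond to the nonzero atoms of $\cP$, and their lengths are the masses of those atoms. We claim that the deficit $D=D^\pm_{\bl}$ satisfies
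\[
D(t)\ge\frac1{16}(t-t')(t''-t)\quad\text{on }(t',t'').
\]
If $b^2\ge1/8$, this holds because $D''=-b^2$ and $D\ge0$ at the endpoints. If $b^2<1/8$, then $D'=1-bB\ge1/2$, and so $D(t)\ge(t-t')/2$. This proves the claim. With $m=t''-t'$, we have
\begin{equation}\label{logint}
\int_{t'}^{t''}\log\frac1{(t-t')(t''-t)}\,dt=2m\log\frac1m+2m.
\end{equation}
Summing over the intervals and using \eqref{tail}, we get $S(\bl)\le2H(\cP)+C$. Theorem \ref{th:1} gives the assertion.

(ii) The value of $\bl$ is given by Lemma \ref{lem:tower}. By \eqref{towerD} and \eqref{logint},
\[
S(\bl)\ge2H(\cP)-\int_0^1\log\frac{\beta_+(t)^2}2\,dt\ge2H(\cP)-1,
\]
where we used $\beta_+(t)^2\le2/t$. We conclude by Theorem \ref{th:1}.

(iii) Let $g$ be the density. By symmetry and \eqref{tail}, it suffices to bound $\int_0^{m_+}\log(1/D^+_{\bl})dt$ when $g\not\equiv0$ on $[0,1]$. The function $t(a)=\int_a^1g\,d\alpha$ is then strictly decreasing on $[0,1]$, and
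\[
D^+_{\bl}(t(a))=\int_a^1g\,d\alpha-\frac{\bl}{8\pi}\left(\int_a^1\alpha g\,d\alpha\right)^2
\]
is real analytic on $[0,1]$. It does not vanish identically, because $D^+_{\bl}(t)\ge t-\bl t^2/(8\pi)>0$ for small $t>0$. So it has finitely many zeros, all of finite order, and its logarithm is integrable against $g(a)da$. Thus $S(\bl)<\infty$.

(iv) We have $\alpha_+(t)=1-2t/(3\sigma)$ for $t\le\sigma$ and $\alpha_+(t)=\frac13\sqrt{\sigma/t}$ for $t\ge\sigma$. Hence
\[
A_+(t)=t-\frac{t^2}{3\sigma}\quad(t\le\sigma),\qquad A_+(t)=\frac23\sqrt{\sigma t}\quad(t\ge\sigma).
\]
Since $3x-x^3\le2$ for $x=\sqrt{t/\sigma}\in[0,1]$, the bound $A_+(t)\le\frac23\sqrt{\sigma t}$ holds on all of $[0,1]$. By Lemma \ref{lem:thr}, $\bl=18\pi/\sigma$, and $D^+_{\bl}=0$ on $[\sigma,1]$. Therefore $S(\bl)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Write $\la=(1-\e)\bl$ with $0<\e\le1/2$. Then
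\begin{equation}\label{conv}
D^\pm_\la(t)=(1-\e)D^\pm_{\bl}(t)+\e t,\qquad J_\la(v)=(1-\e)J_{\bl}(v)+\frac\e2\|\nabla v\|^2.
\end{equation}
As $\e\to0$, the quotient $\log(1/D_\la^\pm(t))/\log(1/\e)$ tends to $1$ at the zeros $t>0$ of $D^\pm_{\bl}$, and to $0$ at the other points. It lies between $0$ and $1+\log(1/t)/\log2$. By dominated convergence, $S(\la)/\log(1/\e)\to\theta$. Theorem \ref{th:1} now gives \eqref{rate}.

Next, \eqref{conv}, \eqref{tail}, and $m_++m_-\le1$ give $S(\la)\le\log(1/\e)+4$. By Theorem \ref{th:1} and \eqref{conv},
\[
J_{\bl}(v)\ge-\frac{\bl}2\log\frac1\e-C\bl-\e\|\nabla v\|^2.
\]
The choice $\e=(2+\|\nabla v\|^2/\bl)^{-1}$ proves \eqref{subst}.

Finally, suppose that for some $\cP$ the inequality \eqref{subst} holds with $c>0$ in place of $1/2$ and with some positive constant. We have $\log(2+x)\le\log(1/\e)+\log(2+\e x)$ for $x\ge0$, and the function $y\mapsto y/2-c\log(2+y)$ is bounded from below on $[0,\infty)$. Hence \eqref{conv} gives $\inf_XJ_\la\ge-c\bl\log(1/\e)-O(1)$ as $\e\to0$. By \eqref{rate}, $c\ge\theta/2$. The measures in (iv) of Theorem \ref{th:2} have $\theta\ge1-\sigma$, which is arbitrarily close to $1$.
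\end{proof}

\section{Infinite concentration in the disc}\label{sec:disc}
In this section, $\Omega$ is the unit disc and $\cP$ is the tower measure of an infinite sequence $(m_k)$. A classical solution $v$ of \eqref{mf} is positive by the maximum principle. Once the normalizing integrals are regarded as constants, it solves an equation $-\Delta v=f(v)$ with $f\in C^1$. By the theorem of Gidas--Ni--Nirenberg \cite{GNN}, positive solutions of such an equation in a disc which vanish on the boundary are radial. So we may put
\[
W(s)=\sqrt{\frac{4\pi}\la}\,v(e^{-s/2}),\qquad b_k=\sqrt{\frac\la{4\pi}}\,\alpha_k,
\]
\[
\varrho_k(s)=\frac{e^{b_kW(s)-s}}{\int_0^\infty e^{b_kW-s'}ds'},\qquad N_k(s)=\int_s^\infty\varrho_k(s')ds'.
\]
Then \eqref{mf} reads $-W''=\sum_jm_jb_j\varrho_j$, with $W'(s)\to0$ as $s\to\infty$. Consequently,
\begin{equation}\label{ode}
\varrho_k'=(b_kW'-1)\varrho_k,\qquad W'=\sum_{j\ge1}m_jb_jN_j.
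\end{equation}
We set $I_{ij}=\int_0^\infty\varrho_iN_j\,ds$, so that $I_{ij}>0$ and $I_{ij}+I_{ji}=1$. The next lemma is a Pohozaev identity for the first $k$ intensities. Identities of this type for Liouville systems are used in \cite{CSW}.

\begin{lemma}\label{lem:poh}
For every $k\in\mathbb{N}$,
\[
\sum_{i\le k}m_i\varrho_i(0)+\sum_{i\le k<j}m_im_jb_ib_jI_{ij}=\left(1-\frac\la{\bl}\right)t_k.
\]
\end{lemma}
\begin{proof}
Integrating \eqref{ode} over $(s,\infty)$, we get
\begin{equation}\label{int}
\varrho_i(s)=N_i(s)-b_i\sum_{j\ge1}m_jb_j\int_s^\infty\varrho_iN_j\,ds'.
\end{equation}
We put $s=0$, multiply by $m_i$, and sum over $i\le k$. Since $I_{ij}+I_{ji}=1$, the terms with $j\le k$ in the double sum add up to $\frac12(\sum_{i\le k}m_ib_i)^2$. By \eqref{towerD}, this equals $(\la/\bl)t_k$. The lemma follows.
\end{proof}

Now let $v=v_n$ be solutions with $\la=\la_n\uparrow\bl$. We omit the index $n$ from $\varrho_k$, $N_k$, $b_k$, and $I_{ij}$. The identity forces the intensities to separate, and this identifies the equation for each of them.

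\begin{lemma}\label{lem:log}
For all $i<j$, we have $I_{ij}\to0$ as $n\to\infty$. For every $k$,
\begin{equation}\label{logistic}
-N_k'=\frac{a_k}2N_k(1-N_k)+o(1)
\end{equation}
uniformly on $[0,\infty)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{lem:poh} with $k=i$, since $b_i\to\beta_i$ and $b_j\to\beta_j$. For the second, we examine the integrals in \eqref{int} with $i=k$. We have $\int_s^\infty\varrho_kN_k=N_k(s)^2/2$ and
\[
0\le N_k(s)-\int_s^\infty\varrho_kN_j\le1-I_{kj}=I_{jk}\quad(j<k),
\]
\[
0\le\int_s^\infty\varrho_kN_j\le I_{kj}\quad(j>k).
\]
Moreover, $\sum_{j>k}m_jb_jI_{kj}\to0$ by dominated convergence. Hence, uniformly in $s$,
\[
\varrho_k=N_k\left(1-\beta_k\sum_{j<k}m_j\beta_j\right)-\frac{m_k\beta_k^2}2N_k^2+o(1).
\]
By \eqref{towerid}, this is \eqref{logistic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
The left-hand side in Lemma \ref{lem:poh} is positive, so a solution can exist only if $\la<\bl$. Conversely, let $\la<\la'<\bl$. Then $S(\la')<\infty$ by \eqref{conv}, so $J_{\la'}$ is bounded from below. Hence
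\[
J_\la(v)=\frac\la{\la'}J_{\la'}(v)+\frac12\left(1-\frac\la{\la'}\right)\|\nabla v\|^2
\]
is coercive. The second term of \eqref{J} is weakly sequentially continuous by Trudinger's theorem. So $J_\la$ has a minimizer, and it is a classical solution by elliptic regularity. Radial symmetry was shown above.

Now let $\la_n\uparrow\bl$. Define $s_{k,n}$ by $N_k(s_{k,n})=1/2$, and put $r_{k,n}=e^{-s_{k,n}/2}$. Since $N_k(0)=1$, \eqref{logistic} and Gronwall's inequality give $N_k\to1$ locally uniformly on $[0,\infty)$. Thus $s_{k,n}\to\infty$ and $r_{k,n}\to0$. Using \eqref{logistic} and Gronwall's inequality again, now starting from $s_{k,n}$, we obtain
\begin{equation}\label{lim}
N_k(s_{k,n}+y)\to\frac1{1+e^{a_ky/2}},\qquad\varrho_k(s_{k,n}+y)\to\frac{a_k}2\,\frac{e^{a_ky/2}}{(1+e^{a_ky/2})^2}
\end{equation}
locally uniformly in $y\in\mathbb{R}$. The value $N_k(s)$ is the fraction of $\int_\Omega e^{\alpha_kv_n}dx$ carried by the disc of radius $e^{-s/2}$. So the first limit proves the last assertion of the theorem. With $y=-2\log r$, the second limit gives
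\[
\alpha_k\big(v_n(r_{k,n}r)-v_n(r_{k,n})\big)=\log\frac{\varrho_k(s_{k,n}+y)}{\varrho_k(s_{k,n})}+y\to z_k(r)
\]
locally uniformly in $r\in(0,\infty)$. The left-hand side is concave in $y$ and the limit is smooth, so the convergence holds in $C^1_{\rm loc}$.

It remains to separate the scales. Since $N_{k+1}$ is decreasing,
\[
I_{k,k+1}\ge\int_0^{s_{k,n}}\varrho_kN_{k+1}\,ds\ge\frac12N_{k+1}(s_{k,n}).
\]
Lemma \ref{lem:log} gives $N_{k+1}(s_{k,n})\to0$. By \eqref{lim} for the index $k+1$, this forces $s_{k,n}-s_{k+1,n}\to\infty$, that is, $r_{k,n}/r_{k+1,n}\to0$. The proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CL} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. 2 (1992), 90--104.
\bibitem{CSW} M. Chipot, I. Shafrir, and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations 140 (1997), 59--105.
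\bibitem{ES} G. L. Eyink and K. R. Sreenivasan, Onsager and the theory of hydrodynamic turbulence, Rev. Modern Phys. 78 (2006), 87--135.
\bibitem{F} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.
\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.
\bibitem{McMc} J. B. McLeod and K. B. McLeod, The critical Sobolev exponent in two dimensions, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988), 1--15.
\bibitem{M} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971), 1077--1092.
\bibitem{N1} D. Naimen, preprint, arXiv:2404.01634.
\bibitem{N2} D. Naimen, Infinite concentration and oscillation estimates for supercritical semilinear elliptic equations in discs. I, arXiv:2507.01475.
\bibitem{ORS} H. Ohtsuka, T. Ricciardi, and T. Suzuki, Blow-up analysis for an elliptic equation describing stationary vortex flows with variable intensities in 2D-turbulence, J. Differential Equations 249 (2010), 1436--1465.
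\bibitem{On} L. Onsager, Statistical hydrodynamics, Nuovo Cimento Suppl. 6 (1949), 279--287.
\bibitem{PR} A. Pistoia and T. Ricciardi, Sign-changing tower of bubbles for a sinh-Poisson equation with asymmetric exponents, Discrete Contin. Dyn. Syst. 37 (2017), 5651--5692.
\bibitem{RS} T. Ricciardi and T. Suzuki, Duality and best constant for a Trudinger--Moser inequality involving probability measures, J. Eur. Math. Soc. 16 (2014), 1327--1348.
\bibitem{SS} K. Sawada and T. Suzuki, Derivation of the equilibrium mean field equations of point vortex and vortex filament system, Theoret. Appl. Mech. Japan 56 (2008), 285--290.
\bibitem{SW} I. Shafrir and G. Wolansky, Moser--Trudinger and logarithmic HLS inequalities for systems, J. Eur. Math. Soc. 7 (2005), 413--448.
\bibitem{STZ} T. Suzuki, R. Takahashi, and X. Zhang, Extremal boundedness of a variational functional in point vortex mean field theory associated with probability measures, preprint (2014).
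\bibitem{ST} T. Suzuki and Y. Toyota, 2D Trudinger--Moser inequality for Boltzmann--Poisson equation with continuously distributed multi-intensities, Adv. Stud. Pure Math. 85 (2020).
\end{thebibliography}
\end{document}
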